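\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{plain}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Tail}{\mathscr{T}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hM}{h_{\mathcal{M}}}
\newcommand{\hG}{h_{\mathcal{G}}}

\title[Random Exchanges and Measures of Maximal Entropy]{Random Exchanges and
Measures of Maximal Entropy for Subshifts}
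\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Wu and Zhang~\cite{WuZhang}: a subshift
that can be defined by a list of forbidden words whose exponential growth rate
is below its topological entropy has finitely many ergodic measures of maximal
entropy, all Bernoulli up to a finite period, and has a characteristic measure
of maximal entropy. The proof exchanges pieces of two independent samples
according to fair coin tosses. It treats zero and positive entropy together,
and it bounds the number of these measures and their periods explicitly.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main result}
A subshift over a finite alphabet always has an invariant measure whose entropy
equals the topological entropy. One would like to know, from a combinatorial
description of the subshift, how many ergodic measures of this kind there are
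and how random they are.

For a subshift of finite type there are finitely many, and they are Bernoulli up
to a finite period. Buzzi~\cite{Buzzi} extended this, by means of Markov
diagrams, to his subshifts of quasi-finite type. For those subshifts the
exponential growth rate \(\hM(\Sigma)\) of the minimal forbidden words is less
than \(\htop(\Sigma)\), which led him to the following question.

\begin{question}[{\cite[footnote~15]{Buzzi}}]\label{ques:buzzi}
Can a subshift with \(\hM(\Sigma)<\htop(\Sigma)\) carry infinitely many ergodic
measures of maximal entropy?
\end{question}

Wu and Zhang~\cite{WuZhang} recently showed that it cannot. They worked with
the infimum \(\hG(\Sigma)\leq\hM(\Sigma)\) of the growth rates of all lists of
forbidden words that define \(\Sigma\), and obtained the following result.

\begin{theorem}[Wu and Zhang]\label{thm:main}
Suppose that a subshift \(\Sigma\) over a finite alphabet satisfies
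\(\hG(\Sigma)<\htop(\Sigma)\). Then the ergodic measures of maximal entropy on
\(\Sigma\) are finite in number, and all of them are Bernoulli up to a finite
period. In addition, some measure of maximal entropy on \(\Sigma\) is
characteristic.
\end{theorem}

Our purpose is to give a much shorter proof of Theorem~\ref{thm:main}. The proof
occupies Sections~\ref{sec:safe} and~\ref{sec:exchange}. It uses no result
of~\cite{WuZhang}, and relies only on the classical facts stated in
Section~\ref{sec:preliminaries}.

\subsection{Related work}
The closest work is~\cite{WuZhang}, which contains the only earlier proof known
to us. We keep three of its ideas: splicing two independent samples, restricting
to a large set on which all cylinders are uniformly small, and summing over the
forbidden words that could cross the cut. The characteristic measure, a notion
studied in~\cite{CyrKra}, is obtained by the same averaging as there.
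Earlier, Pavlov~\cite{Pavlov} proved uniqueness and the \(K\)-property when a
weighted count of the forbidden words is below an explicit constant. The maximal
ergodic theorem is a tool in his argument, as it is in ours.
Climenhaga~\cite{Climenhaga} proved uniqueness for \(\beta\)-free subshifts with
\(\beta>12\).

Exchanging two independent configurations on regions bounded by sites of
agreement is van den Berg's method of disagreement
percolation~\cite{vandenBerg}. Random exchanges are combined with entropy in
Sheffield's cluster swapping~\cite{Sheffield} and in the chain swapping of
Chandgotia, Sheffield, and Wolfram~\cite{CSW}. Our Lemma~\ref{lem:symmetry} is in
the spirit of these arguments and of Berg's use of convolution to study maximal
entropy on compact groups~\cite{Berg}. For the behavior of measures of maximal
entropy under finite replacements, see Meyerovitch~\cite{Meyerovitch} and
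Garc\'ia-Ramos and Pavlov~\cite{GRP}. The link between a finite period and the
weak Bernoulli property is due to Berbee~\cite{Berbee}. His theorem is used
in~\cite{WuZhang}, but will not be needed here.

\subsection{Proof strategy}
We first group the symbols into long blocks, which we treat as the letters of a
new alphabet of size \(M\). Let \(x\) and \(y\) be independent samples of a
measure of maximal entropy. We call a site \emph{safe} if \(x\) and \(y\) agree
there and no way of mixing their letters produces a forbidden word passing over
the site. The maximal inequality and a union bound show that a given site is
safe with probability at least \(1/(2M)\) (Lemma~\ref{lem:safe}).

Safety depends only on the unordered pairs \(\{x_i,y_i\}\). We may therefore
exchange \(x\) and \(y\) on any collection of the intervals between safe sites,
without leaving the subshift and without changing the safe sites. This defines
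an action of the group \((\Z/2\Z)^{\Z}\) (Lemma~\ref{lem:action}). A short
entropy computation shows that every shift-equivariant action of this group
preserves every measure of maximal entropy (Lemma~\ref{lem:symmetry}). In
particular, following \(x\) up to the first nonnegative safe site and \(y\)
afterwards gives another sample of the same measure
(Proposition~\ref{prop:coupling}). Finiteness, the period, and the Bernoulli
property all follow from this one coupling.

\section{Preliminaries}\label{sec:preliminaries}

We write \(\N=\{1,2,\ldots\}\) and \(\N_0=\N\cup\{0\}\). Let \(\cA\) be a finite
alphabet and \(\sigma\) the left shift on \(\cA^{\Z}\). A \emph{subshift} is a
nonempty closed set \(\Sigma\subseteq\cA^{\Z}\) with \(\sigma(\Sigma)=\Sigma\).
For a sequence \(x\) we put \(x_{[i,j]}=x_i\cdots x_j\), \(x_{<i}=(x_r)_{r<i}\),
and \(x_{\geq i}=(x_r)_{r\geq i}\). The set of words of length \(n\) occurring in
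\(\Sigma\) is \(\cL(\Sigma,n)\), with \(\cL(\Sigma,0)\) consisting of the empty
word, and
\begin{equation}\label{eq:htop}
 \htop(\Sigma)=\lim_{n\to\infty}\frac1n\log\#\cL(\Sigma,n)
 =\inf_{n\in\N}\frac1n\log\#\cL(\Sigma,n).
\end{equation}

A set \(\cF\) of nonempty words \emph{generates} \(\Sigma\) if \(\Sigma\) is the
set of sequences in which no word of \(\cF\) occurs. With
\(\cF_n=\cF\cap\cA^n\) and \(\log0=-\infty\), define
\[
 \hG(\Sigma)=\inf_{\cF\text{ generates }\Sigma}\
 \limsup_{n\to\infty}\frac1n\log\#\cF_n .
\]
The \emph{minimal forbidden words} are the words that do not occur in \(\Sigma\)
although all their proper subwords do. They generate \(\Sigma\), and the
corresponding upper limit is \(\hM(\Sigma)\). Hence
\(\hG(\Sigma)\leq\hM(\Sigma)\).

All measures are Borel probability measures. An invariant measure \(\mu\) on
\(\Sigma\) has entropy \(h_\mu(\sigma)\leq\htop(\Sigma)\), and it is a
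\emph{measure of maximal entropy} if equality holds. We do not assume such a
measure to be ergodic unless we say so; an ergodic one always exists. Entropy is
invariant under isomorphism, affine in the measure, and additive on products, and
\(h_\mu(\sigma^k)=kh_\mu(\sigma)\). See~\cite[Chapters~4 and~8]{Walters} for
these facts.

A measure on \(\Sigma\) is \emph{characteristic} if it is preserved by every
homeomorphism of \(\Sigma\) that commutes with \(\sigma\). An invariant measure
\(\mu\) is \emph{Bernoulli up to a finite period} if there are disjoint Borel
sets \(\Sigma_0,\ldots,\Sigma_{p-1}\) of total measure one, with
\(\sigma(\Sigma_i)=\Sigma_{i+1\bmod p}\), such that each system
\((\Sigma_i,p\mu|_{\Sigma_i},\sigma^p)\) is isomorphic to a Bernoulli scheme. The
one-point scheme is allowed.

We use three classical results. None of them assumes ergodicity.

\begin{lemma}[Maximal inequality, {\cite[Section~1.6]{Walters}}]\label{lem:maximal}
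If \(T\) preserves \(\mu\), \(\psi\geq0\) is integrable, and \(\lambda>0\), then
\[
 \mu\Bigl(\sup_{n\in\N}\frac1n\sum_{r=0}^{n-1}\psi\circ T^r>\lambda\Bigr)
 \leq\frac1\lambda\int\psi\,d\mu .
\]
\end{lemma}

Below, a \emph{process} is a stationary sequence \(z=(z_i)_{i\in\Z}\) of random
variables with values in a finite set. Its entropy is
\(h(z)=H(z_0\mid z_{<0})\). Its \emph{future tail} consists of the events that
are measurable with respect to \(z_{\geq n}\) for every \(n\), and its
\emph{past tail} is defined symmetrically.

\begin{lemma}[Pinsker, Rokhlin, Sinai; see \cite{Rokhlin,Glasner}]\label{lem:pinsker}
\leavevmode
\begin{enumerate}
\item[(i)] If \((z_i,\xi_i)_{i\in\Z}\) is a process, then
\(h(z,\xi)=h(z)+H(\xi_0\mid\xi_{<0},z)\), where the conditioning is on the whole
sequence \(z\).
\item[(ii)] The past and future tails of a process coincide up to null sets. If
they are trivial, the process is mixing.
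\end{enumerate}
\end{lemma}

\begin{lemma}[Friedman and Ornstein, \cite{FO}]\label{lem:FO}
Suppose that a process \(z\) is \emph{weak Bernoulli}, that is, the total
variation distance between the law of \((z_{<0},z_{\geq n})\) and the product of
its two marginals tends to \(0\) as \(n\to\infty\). Then \(z\) is isomorphic to a
Bernoulli scheme.
\end{lemma}

\section{The safe-site estimate}\label{sec:safe}

In this section, we define safe sites and bound their probability from below.
From now on, \(\Sigma\) satisfies the hypothesis of Theorem~\ref{thm:main}, and
\(h=\htop(\Sigma)\geq0\). Fix a set \(\cF\) generating \(\Sigma\) and constants
\(\gamma>0\) and \(C\geq1\) such that
\begin{equation}\label{eq:gap}
 \#\cF_n\leq Ce^{(h-12\gamma)n}\quad(n\in\N).
\end{equation}
Put \(D_k=\max_{0\leq a\leq k}e^{-ha}\#\cL(\Sigma,a)\geq1\), and call \(k\in\N\)
\emph{admissible} if
\begin{equation}\label{eq:admissible}
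 e^{\gamma k}\geq Ck^2(eD_k)^8 .
\end{equation}
By~\eqref{eq:htop}, \(\log D_k=o(k)\), so every sufficiently large \(k\) is
admissible. Fix an admissible \(k\), and let
\[
 \cB=\cL(\Sigma,k),\qquad M=\#\cB,\qquad q=e^{\gamma k}.
\]
Then \eqref{eq:htop} and~\eqref{eq:admissible} give
\begin{equation}\label{eq:constants}
 q\geq Ck^2D_k^2,\qquad q\geq e^8,\qquad
 0\leq\log M-kh\leq\tfrac18\log q-1 .
\end{equation}

Cutting each point of \(\Sigma\) at the multiples of \(k\) identifies
\((\Sigma,\sigma^k)\) with a subshift \((X,T)\) over \(\cB\), of topological
entropy \(kh\). A sequence in \(\cB^{\Z}\) lies in \(X\) exactly when the
concatenation of its blocks contains no word of \(\cF\). For \(n\geq3\), let
\(\cW_n\) be the set of \(w\in\cB^n\) whose concatenation contains an occurrence
of a word of \(\cF\) that meets both the first and the last block.

We first check that \(\cW_n\) is an exponentially small part of \(\cB^n\).

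\begin{lemma}\label{lem:count}
For every \(n\geq3\), \(\#\cW_n\leq(M/q^3)^n\).
\end{lemma}

\begin{proof}
Read over \(\cA\), a member of \(\cW_n\) has the form \(ufv\), where
\(f\in\cF\), \(u\in\cL(\Sigma,a)\), \(v\in\cL(\Sigma,b)\), and \(0\leq a,b<k\).
The length of \(f\) is \(\ell=nk-a-b\geq(n-2)k\geq nk/3\). For given \(a\) and
\(b\), by~\eqref{eq:gap} the number of such words is at most
\[
 D_k^2e^{h(a+b)}\cdot Ce^{(h-12\gamma)\ell}
 \leq CD_k^2e^{hnk}e^{-4\gamma nk}\leq CD_k^2(M/q^4)^n .
\]
Sum over the \(k^2\) pairs \((a,b)\) and use \(Ck^2D_k^2\leq q\).
\end{proof}

Next we show that, outside a set of small measure, a measure of maximal entropy
gives no word much more than the uniform weight.

\begin{lemma}\label{lem:good}
For every measure of maximal entropy \(\mu\) on \(X\) there is a Borel set \(G\)
with \(\mu(G)\geq\frac34\) such that
\[
 \mu(G\cap\{x:x_{[i,j]}=w\})\leq(q/M)^n
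\]
whenever \(i\leq0\leq j\), \(n=j-i+1\), and \(w\in\cB^n\).
\end{lemma}

\begin{proof}
For \(b\in\cB\) let \(p_b(x)=\mu(x_0=b\mid x_{<0})\), and put
\(I(x)=-\log p_{x_0}(x)\). Then \(\int I\,d\mu=kh\). For \(t\geq0\),
\[
 \mu(I>\log M+t)=\sum_{b\in\cB}\int_{\{p_b<e^{-t}/M\}}p_b\,d\mu\leq e^{-t},
\]
so \(\int(I-\log M)^+\,d\mu\leq1\). By~\eqref{eq:constants}, the function
\(\psi=(\log M-I)^+\) therefore satisfies
\[
 \int\psi\,d\mu=\log M-kh+\int(I-\log M)^+\,d\mu\leq\tfrac18\log q .
\]
Let \(G\) be the set of \(x\) for which both \(\sum_{r=0}^{m-1}\psi(T^rx)\) and
\(\sum_{r=1}^{m}\psi(T^{-r}x)\) are at most \(m\log q\) for every \(m\in\N\).
Lemma~\ref{lem:maximal}, applied to \(T\) and to \(T^{-1}\), gives
\(\mu(G)\geq1-\frac18-\frac18\).

Let \(K=\{x:x_{[i,j]}=w\}\), \(Q(x)=\mu(K\mid x_{<i})\), and \(\theta=(q/M)^n\).
By the chain rule for conditional probabilities and \(I\geq\log M-\psi\), almost
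every \(x\in G\cap K\) satisfies
\[
 Q(x)=\exp\Bigl(-\sum_{r=i}^{j}I(T^rx)\Bigr)
 \leq M^{-n}\exp\Bigl(\sum_{r=i}^{j}\psi(T^rx)\Bigr)\leq\theta .
\]
Since \(Q\) depends only on \(x_{<i}\), we conclude that
\(\mu(G\cap K)\leq\mu(K\cap\{Q\leq\theta\})=\int_{\{Q\leq\theta\}}Q\,d\mu\leq\theta\).
\end{proof}

Let \((x,y)\in X\times X\). A \emph{mixture on \([i,j]\)} is a word
\(w_i\cdots w_j\) with \(w_t\in\{x_t,y_t\}\) for \(i\leq t\leq j\). A site
\(r\in\Z\) is \emph{safe} for \((x,y)\) if
\begin{enumerate}
\item[(a)] \(x_r=y_r\), and
\item[(b)] whenever \(i<r<j\), no mixture on \([i,j]\) belongs to
\(\cW_{j-i+1}\).
\end{enumerate}
Let \(E\) be the closed set of pairs for which \(0\) is safe. Thus \(r\) is safe
for \((x,y)\) if and only if \((T^rx,T^ry)\in E\).

\begin{lemma}\label{lem:safe}
Every measure of maximal entropy \(\mu\) on \(X\) satisfies
\((\mu\times\mu)(E)\geq1/(2M)\).
\end{lemma}

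\begin{proof}
Take \(G\) from Lemma~\ref{lem:good}, and let
\(A=\{(x,y)\in G\times G:x_0=y_0\}\). By the Cauchy--Schwarz inequality,
\[
 (\mu\times\mu)(A)=\sum_{b\in\cB}\mu(G\cap\{x_0=b\})^2
 \geq\frac{\mu(G)^2}{M}\geq\frac{9}{16M}.
\]
If \((x,y)\in A\setminus E\), then some \(w\in\cW_n\), \(n\geq3\), is a mixture on
an interval \([i,j]\) of length \(n\) with \(i<0<j\). There are fewer than \(n\)
such intervals. Given the interval and \(w\), there are at most \((2M)^{n-1}\)
possibilities for \((x_{[i,j]},y_{[i,j]})\): at the site \(0\) both letters equal
\(w_0\), and at each other site \(t\) one of the two letters equals \(w_t\). By
Lemma~\ref{lem:good}, each possibility contributes at most \((q/M)^{2n}\) to the
measure of \(A\setminus E\). Lemma~\ref{lem:count} and \(q\geq e^8\) now give
\[
 (\mu\times\mu)(A\setminus E)
 \leq\sum_{n\geq3}n\Bigl(\frac{M}{q^3}\Bigr)^{n}(2M)^{n-1}\Bigl(\frac qM\Bigr)^{2n}
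 =\frac1{2M}\sum_{n\geq3}n\Bigl(\frac2q\Bigr)^n\leq\frac1{16M}.
\]
Subtracting the two estimates proves the lemma.
\end{proof}

\section{The exchange argument}\label{sec:exchange}

In this section, we construct the coupling and deduce Theorem~\ref{thm:main}.
Let \(\Omega=(\Z/2\Z)^{\Z}\), a group under coordinatewise addition. We write
\(T\) for the shift on every sequence space involved. An \emph{equivariant
action} of \(\Omega\) on a subshift \(Z\) is a group action
\((\xi,z)\mapsto\xi\cdot z\) that is jointly Borel and satisfies
\(T(\xi\cdot z)=(T\xi)\cdot(Tz)\).

We begin with a general symmetry principle.

\begin{lemma}\label{lem:symmetry}
An equivariant action of \(\Omega\) on a subshift \(Z\) preserves every measure
of maximal entropy on \(Z\).
\end{lemma}

\begin{proof}
Let \(z\) be a sample of a measure of maximal entropy, let \(\xi\) be a sequence
of independent fair bits, independent of \(z\), and put \(z'=\xi\cdot z\). The map
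\((z,\xi)\mapsto(z',\xi)\) is a Borel involution that commutes with the shift.
Hence \((z',\xi)\) is a process with the same entropy as \((z,\xi)\), and
Lemma~\ref{lem:pinsker}~(i) gives
\[
 \htop(Z)+\log2=h(z,\xi)=h(z',\xi)=h(z')+H(\xi_0\mid\xi_{<0},z').
\]
As \(z'\) takes values in \(Z\), we have \(h(z')\leq\htop(Z)\), and therefore
\(H(\xi_0\mid\xi_{<0},z')=\log2\). By stationarity, each \(\xi_i\) is a fair bit
conditionally on \((\xi_{<i},z')\). Thus \(\xi\) is independent of \(z'\).
For any fixed \(\eta\in\Omega\), the pairs \((\eta+\xi,z')\) and \((\xi,z')\)
then have the same law. So \(\eta\cdot z=(\eta+\xi)\cdot z'\) has the same law as
\(\xi\cdot z'=z\).
\end{proof}

We apply this to \(Z=X\times X\), regarded as a subshift over \(\cB\times\cB\).
For \(z=(x,y)\in Z\) and \(i\in\Z\), let \(\tau_z(i)\) be the largest safe site
\(r\leq i\), if there is one. For \(\xi\in\Omega\), let \(\xi\cdot z\) be the pair
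obtained by exchanging \(x_i\) and \(y_i\) at exactly those sites \(i\) for which
\(\tau_z(i)\) exists and \(\xi_{\tau_z(i)}=1\).

\begin{lemma}\label{lem:action}
This rule defines an equivariant action of \(\Omega\) on \(X\times X\).
\end{lemma}

\begin{proof}
Let \(x'\) be either component of \(\xi\cdot z\). Suppose that a word of \(\cF\)
occurs in the concatenation of \(x'\), meeting exactly the blocks
\(i,\ldots,j\). If some safe site \(r\) satisfied \(i<r<j\), then \(x'_{[i,j]}\)
would be a mixture belonging to \(\cW_{j-i+1}\), contrary to~(b). So there is no
such site, and the decision whether to exchange is the same at all the sites
\(i,\ldots,j-1\). It is also the same at \(j\) unless \(j\) is safe, in which case
\(x_j=y_j\) by~(a). Hence \(x'_{[i,j]}\) equals \(x_{[i,j]}\) or \(y_{[i,j]}\).
This is impossible, because \(x,y\in X\). Thus \(\xi\cdot z\in X\times X\).

Conditions (a) and (b) involve only the sets \(\{x_t,y_t\}\), which exchanges do
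not alter. Therefore \(\tau_{\xi\cdot z}=\tau_z\), and consequently
\(\eta\cdot(\xi\cdot z)=(\eta+\xi)\cdot z\). Clearly \(0\cdot z=z\), and the rule
is Borel and equivariant by construction.
\end{proof}

We now combine the last three lemmas and return to the original alphabet.

\begin{proposition}\label{prop:coupling}
Let \(k\) be admissible, and let \(\mu\) be a \(\sigma^k\)-invariant measure on
\(\Sigma\) with \(h_\mu(\sigma^k)=kh\). Let \(x\) and \(y\) be independent samples
of \(\mu\). There is a random time \(\rho=\rho(x,y)\in\N_0\cup\{\infty\}\) with the
following properties.
\begin{enumerate}
\item[(i)] The sequence \(x'\) given by \(x'_i=x_i\) for \(i<\rho\) and
\(x'_i=y_i\) for \(i\geq\rho\) has law \(\mu\).
\item[(ii)] \(\Prob(\rho=0)\geq1/(2\#\cL(\Sigma,k))\).
\item[(iii)] If \(\mu\) is mixing for \(\sigma^k\), then \(\rho<\infty\) almost
surely.
\end{enumerate}
\end{proposition}

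\begin{proof}
Regard \(\mu\) as a measure of maximal entropy on \(X\). Then \(\mu\times\mu\) has
entropy \(2kh=\htop(X\times X)\). Let \(\rho=kr\), where \(r\) is the first
nonnegative safe site of \((x,y)\), and let \(\rho=\infty\) if there is none. If
\(\eta\in\Omega\) is the indicator of \(\N_0\), then \(x'\) is the first component
of \(\eta\cdot(x,y)\). So (i) follows from Lemmas~\ref{lem:symmetry}
and~\ref{lem:action}. Statement (ii) is Lemma~\ref{lem:safe}. In the case
of~(iii), \(\mu\times\mu\) is ergodic for \(T\times T\), so almost every forward
orbit visits the set \(E\), which has positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an admissible \(k\), put \(M=\#\cL(\Sigma,k)\), and let \(\Tail\) be the future
tail of the coordinates on \(\Sigma\). Note that \(\sigma\) maps \(\Tail\) onto
itself. We first prove the following statement.
\begin{enumerate}
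\item[\((*)\)] \emph{If \(\mu\) is a measure of maximal entropy on \(\Sigma\), and
\(B_1,\ldots,B_N\in\Tail\) are disjoint sets with \(\mu(B_j)=1/N\) for all \(j\),
then \(N\leq2M\).}
\end{enumerate}
Take \(x,y,x',\rho\) from Proposition~\ref{prop:coupling}. By
Lemma~\ref{lem:pinsker}~(ii), each \(B_j\) agrees \(\mu\)-almost everywhere with a
set determined by the negative coordinates. Since \(x\) and \(x'\) both have law
\(\mu\) and \(x_{<0}=x'_{<0}\), they almost surely lie in the same \(B_j\). When
\(\rho=0\) we have \(x'_{\geq0}=y_{\geq0}\), so \(y\) lies in that set too. The
independent points \(x\) and \(y\) lie in a common \(B_j\) with probability
\(1/N\). Hence \(1/(2M)\leq\Prob(\rho=0)\leq1/N\), which proves~\((*)\).

\smallskip
\textbf{Finiteness.}
Let \(\mu_1,\ldots,\mu_N\) be distinct ergodic measures of maximal entropy. Let
\(B_j\) be the set of \(x\) such that every word occurs in \(x_{\geq0}\) with the
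frequency prescribed by \(\mu_j\). These sets are disjoint and belong to
\(\Tail\), and \(\mu_j(B_j)=1\) by the ergodic theorem. Applying \((*)\) to
\(\frac1N\sum_j\mu_j\) gives \(N\leq2M\).

\smallskip
\textbf{The period.}
Let \(\mu\) be an ergodic measure of maximal entropy. An atomless probability
space can be divided into any number of sets of equal measure, so \((*)\) shows
that \((\Tail,\mu)\) has an atom \(B\). The sets \(\sigma^n(B)\) are atoms of the
same positive measure, and any two of them are equal or disjoint up to null sets.
Hence there is a least \(p\in\N\) with \(\sigma^p(B)=B\) up to a null set. Put
\[
 \Sigma_0=\bigcap_{n\in p\Z}\sigma^n(B)\setminus\bigcup_{n\in\Z\setminus p\Z}\sigma^n(B),
 \qquad \Sigma_i=\sigma^i(\Sigma_0)\quad(0\leq i<p).
\]
Then \(\Sigma_0=B\) up to a null set. The sets \(\Sigma_i\in\Tail\) are disjoint
and are cyclically permuted by \(\sigma\). By ergodicity, their union has measure
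one.

\smallskip
\textbf{The Bernoulli property.}
The measure \(\nu=p\mu|_{\Sigma_0}\) is \(\sigma^p\)-invariant. Under \(\nu\), the
blocks \(w_j=x_{[jp,(j+1)p-1]}\) form a process isomorphic to
\((\Sigma_0,\nu,\sigma^p)\). Its future tail is \(\Tail\), on which \(\nu\) is
trivial, so \(\nu\) is mixing for \(\sigma^p\) by Lemma~\ref{lem:pinsker}~(ii).
Choose an admissible multiple \(k'\) of \(p\). The measure \(\mu\) is the average
of the measures \(\sigma^i_*\nu\), \(0\leq i<p\), which all have the same entropy
for \(\sigma^{k'}\). Hence \(h_\nu(\sigma^{k'})=h_\mu(\sigma^{k'})=k'h\).

Apply Proposition~\ref{prop:coupling} to \(\nu\) and \(k'\). The sequence \(x'\) has
law \(\nu\), and on the event \(\{\rho\leq np\}\),
\[
 (x'_{<0},x'_{\geq np})=(x_{<0},y_{\geq np}).
\]
The left side has the joint law of \((w_{<0},w_{\geq n})\), and the right side has
the product of its marginals as its law. The total variation distance between
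these laws is thus at most \(\Prob(\rho>np)\), which tends to \(0\) by
Proposition~\ref{prop:coupling}~(iii). By Lemma~\ref{lem:FO},
\((\Sigma_0,\nu,\sigma^p)\) is isomorphic to a Bernoulli scheme. The map
\(\sigma^i\) carries this system isomorphically onto
\((\Sigma_i,p\mu|_{\Sigma_i},\sigma^p)\), so \(\mu\) is Bernoulli up to the period
\(p\).

\smallskip
\textbf{The characteristic measure.}
The ergodic measures of maximal entropy form a nonempty finite set, and every
homeomorphism commuting with \(\sigma\) permutes this set. Their average is
therefore characteristic, and its entropy is \(h\).
\end{proof}

Since \(\hG(\Sigma)\leq\hM(\Sigma)\), we recover the answer to
Question~\ref{ques:buzzi} found in~\cite{WuZhang}.

\begin{corollary}
All the conclusions of Theorem~\ref{thm:main} hold when
\(\hM(\Sigma)<\htop(\Sigma)\).
\end{corollary}

\begin{remark}
We indicate where the proof differs from that of~\cite{WuZhang}.
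\begin{enumerate}
\item[(i)] The covering and counting argument of~\cite[Lemma~4]{WuZhang} is
replaced by the maximal inequality in Lemma~\ref{lem:good}.
\item[(ii)] The replacement theorem~\cite[Lemma~5]{WuZhang}, which is applied
there after estimating \(\hG\) for the product subshift, is replaced by
Lemmas~\ref{lem:symmetry} and~\ref{lem:action}. This is possible because an
exchange leaves the safe sites unchanged.
\item[(iii)] Cutting only where the two samples agree, and allowing all mixtures
at once, reduces the splicing estimates of~\cite[Lemma~6]{WuZhang} to the single
union bound in Lemma~\ref{lem:safe}.
\item[(iv)] The coupling exchanges entire futures, so it gives the weak Bernoulli
property without Berbee's theorem. No step assumes \(h>0\), so zero entropy needs
no separate treatment.
\end{enumerate}
\end{remark}

\section{Applications}

The proof also bounds the number of ergodic measures of maximal entropy, counted
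with their periods, in terms of the data in~\eqref{eq:gap}
and~\eqref{eq:admissible}.

\begin{corollary}\label{cor:bound}
In the setting of Theorem~\ref{thm:main}, let \(\mu_1,\ldots,\mu_N\) be the
ergodic measures of maximal entropy, and let \(p_1,\ldots,p_N\) be the periods
constructed above. Then \(p_1+\cdots+p_N\leq2\#\cL(\Sigma,k)\) for every
admissible \(k\).
\end{corollary}

\begin{proof}
Let \(P=\sum_jp_j\). Intersect each of the \(p_j\) cyclic sets of \(\mu_j\) with
the set \(B_j\) from the finiteness step. This gives \(P\) disjoint sets in
\(\Tail\), each of measure \(1/P\) for the measure of maximal entropy
\(\sum_j(p_j/P)\mu_j\). Now apply~\((*)\).
\end{proof}

\begin{remark}
For \(\beta>1\), the \(\beta\)-free subshift over \(\cA\) is obtained by forbidding
every prefix of \(uuu\cdots\) of length at least \(\beta|u|\), for every nonempty
word \(u\). Wu and Zhang~\cite[Proposition~2]{WuZhang} show that, when nonempty,
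it satisfies \(\hG(\Sigma)\leq\htop(\Sigma)/\beta\). Hence
Proposition~\ref{prop:coupling} and Corollary~\ref{cor:bound} apply to every such
subshift of positive entropy, including the square-free subshift on three letters
and the cube-free subshift on two.
\end{remark}

\end{document}
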